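\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\tL{\widetilde{L}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Generators and Relations of Generalized Critical Groups]{Generators and Relations of Generalized Critical Groups: Layer-Stripping, Zero Forcing, and Chow Rings}
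\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jekel, Levy, Dana, Stromme, and Litterell attached a generalized critical group $\Upsilon$ to each weighted graph with boundary. They proved that a finite graph with boundary is layerable exactly when $\Upsilon$ is free for generic weights. We prove the quantitative form of this theorem, for finite and infinite graphs and over every field: the least number of relations of the generic module $\Upsilon$ equals the least number of vertices that must be moved to the boundary to make the graph layerable. For finite graphs we also determine the least number of generators.

In particular, the zero forcing number of a graph is exactly the number of generators of the cokernel of its generic symmetric matrix, although it can exceed the nullity of every specialization. We prove analogous formulas for Laplacians with zero row sums, in terms of a forcing process on edges. The lower bounds come from a Chern class on an open subset of a vector bundle over the permutohedral variety.
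\end{abstract}

\maketitle

\section{Introduction}

We determine how many generators and relations a generalized critical group needs when its weights are generic. The question connects the theory of resistor networks with the minimum rank problem, and the answer uses intersection theory.

\subsection{Layer-Stripping and the Fundamental Module}

A {\bf $\partial$-graph} is a graph $G$ whose vertex set $V$ is divided into an interior $V^\circ$ and a boundary $\partial V$. Edge weights that are units in a commutative ring $R$, together with arbitrary diagonal entries, define a generalized Laplacian $L$. Jekel, Levy, Dana, Stromme, and Litterell \cite{JLDSL} introduced the {\bf fundamental module}
\[
\Upsilon(G,L)=RV/L(RV^\circ).
\]
For the standard Laplacian of a finite connected graph without boundary, it is $\Z\oplus\Crit(G)$, where $\Crit(G)$ is the critical group. They compared $\Upsilon$ with layer-stripping, a reduction procedure for resistor networks \cite{CIM}. Their main theorem \cite[Theorem 5.16]{JLDSL} says that a finite $\partial$-graph is {\bf layerable}, meaning that it can be stripped to nothing, if and only if $\Upsilon$ is always free. It is equivalent to require that $\Upsilon(G,L^*)$ be flat, where the generic Laplacian $L^*$ has indeterminate weights over a field with at least three elements.

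Let $z(G)$ be the least number of interior vertices that must be declared boundary vertices to make $G$ layerable. This number bounds the size of $\Upsilon$ from above \cite[Theorem 5.23]{JLDSL}. Question 3 of \cite{JLDSL} asks how sharp the bound is and whether $z(G)$ has an algebraic characterization. Question 6 asks whether the characterization of layerability extends to infinite graphs.

Write $\gen$ and $\rel$ for the least numbers of generators and of relations of a module. Our main result (Theorems \ref{thm:main} and \ref{thm:infinite}) is that, over every field,
\begin{equation}\label{eq:main}
\rel\Upsilon(G,L^*)=z(G),\qquad \gen\Upsilon(G,L^*)=|\partial V|+z(G).
\end{equation}
The first formula holds for every countable locally finite $\partial$-graph, and the second for every finite one. The characterization of layerability by $\Upsilon(G,L^*)$ in \cite{JLDSL} is the case where $G$ is finite and $z(G)=0$. For infinite graphs, freeness still characterizes layerability, but flatness does not (Example \ref{ex:flat}).

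For Laplacians with zero row sums, the role of layerability is played by complete reducibility \cite[Theorem 7.13]{JLDSL}. We prove \eqref{eq:main} in this setting too, with $z(G)$ replaced by an edge-forcing number $b(G)$ (Theorems \ref{thm:normalized} and \ref{thm:infinite}).

\subsection{Zero Forcing and Maximum Nullity}

Color some vertices of a simple graph blue and the rest white, and let any blue vertex with exactly one white neighbor turn that neighbor blue. The {\bf zero forcing number} $Z(G)$ is the least size of an initial set that eventually colors every vertex. For a finite simple graph without boundary, $z(G)=Z(G)$; see Han and Liang \cite[Proposition 2.12]{HL}.

The number $Z(G)$ was introduced in \cite{AIM} as an upper bound for the maximum nullity of a symmetric matrix with graph $G$, and this bound can be strict. Alfaro and Lin \cite{AL} proved a related inequality for ideals of minors over rings. There are also algebraic tests for whether a \emph{given} set is zero forcing, such as strong structural controllability \cite{TD} and the flatness criterion of \cite{JLDSL}. The closest recent work is \cite{HL}, which reproves that criterion and describes the loci in parameter space where it fails.

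Formula \eqref{eq:main} turns the inequality of \cite{AIM} into an equality, once nullity over a field is replaced by the number of generators of the cokernel over a ring. Arbitrary elements of the generic cokernel, with any polynomial dependence on the weights, generate it no more efficiently than vertices do. The passage to rings is necessary: the bound need not be attained over any field or over $\Z$ (Example \ref{ex:sun}).

\subsection{Chow Rings and Global Obstructions}

Since a single specialization cannot prove \eqref{eq:main} in general, we use a family of networks, each with a chosen line of null vectors. These lines form a line bundle. If $\Upsilon$ has only $s$ relations, then the $s$th power of its first Chern class vanishes. We construct a family in which the power $z(G)-1$ is nonzero.

Bounding generators by characteristic classes is a classical idea \cite{Swan}. Our family is built from the tautological bundles of Berget, Eur, Spink, and Tseng \cite{BEST}, and is related to the incidence varieties of configuration hypersurfaces studied in \cite{BDSW}. The difficulty is that forcing does not define a matroid, so the usual Bergman class \cite{AHK} is not available. We replace it by an explicit signed weight. For atomic lattices, a nonvanishing statement like our Proposition \ref{prop:chow} can be read from the monomial basis of Feichtner and Yuzvinsky \cite{FY}; we give a direct proof for arbitrary closure operators.

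\subsection{Overview}

{\bf 2. Networks and Forts:} We fix notation, relate forts to null vectors and to layer-stripping, and define $b(G)$.

{\bf 3. A Balanced Weight on Chains:} We attach to any closure operator a linear functional on a Chow group of the permutohedral variety.

{\bf 4. Test Families:} We construct the families of networks that obstruct small presentations.

{\bf 5. Generators and Relations:} We prove the formulas for finite $\partial$-graphs.

{\bf 6. Infinite $\partial$-Graphs:} We extend the formulas for relations, and the formula for $Z(G)$, to infinite graphs.

{\bf 7. Open Problems:} We ask which smaller rings attain the bounds.

\section{Networks and Forts}

\subsection{Definitions}

Graphs are countable, locally finite multigraphs. We exclude loops, which do not affect Laplacians. Rings are commutative and nonzero. We orient the edges arbitrarily and put $\nabla u(e)=u(e_+)-u(e_-)$ for a function $u$ on $V$. A {\bf flow} is a function on the edge set $E$ whose divergence vanishes at every vertex, including the boundary vertices. For $K\subseteq V$, the graph $G/K$ is obtained by identifying the vertices of $K$; it may have loops, which count as cycles.

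An {\bf $R^\times$-network} $(G,L)$ is given by functions $w\colon E\to R^\times$ and $d\colon V\to R$, through
\[
Lu(x)=d(x)u(x)+\sum_{e=xy}w(e)\bigl(u(x)-u(y)\bigr).
\]
We identify the free module $RV$ with the finitely supported functions, and $RV^\circ$ with those that vanish on $\partial V$. The network is {\bf normalized} if $d=0$, and then $Lu$ is the divergence of $w\nabla u$.

Fix a field $F$. The {\bf generic network} $(G,L^*)$ has $w(e)=t_e$ and $d(x)=t_x$ over $F[t_x,t_e^{\pm1}]$. The {\bf generic normalized network} $(G,\tL)$ has $w(e)=t_e$ over $F[t_e^{\pm1}]$. Every network over an $F$-algebra is a base change of the first, and every normalized one is a base change of the second. We consider $\tL$ only when $G$ is {\bf grounded}, meaning that each finite component contains a boundary vertex.

Both generic Laplacians are injective on $RV^\circ$, because the principal minor on each finite set $A\subseteq V^\circ$ is nonzero. For $L^*$, it contains the monomial $\prod_{x\in A}t_x$. For $\tL$, it is the spanning tree polynomial of the connected graph $G/(V\setminus A)$.

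For a module $N$, let $\gen N$ be its least number of generators. Let $\rel N$ be the least $s$ such that $N$ is the quotient of a projective module by a submodule with $s$ generators. Either number may be $\infty$, and neither increases under base change. Our upper bounds all come from free presentations, so the results are unchanged if ``projective'' is replaced by ``free.''

A {\bf sub-$\partial$-graph} of $G$ is a subgraph whose interior vertices are interior in $G$ and keep all their edges. A {\bf simple layerable extension} adjoins an isolated boundary vertex, an edge between two boundary vertices, or a {\bf boundary spike}. The last operation joins a new boundary vertex to an old boundary vertex $y$ by one edge, and makes $y$ interior. We call $G$ a {\bf layerable extension} of $H$ if it is the union of a finite or infinite sequence of sub-$\partial$-graphs that starts at $H$ and proceeds by simple layerable extensions. It is {\bf layerable} if we can take $H=\varnothing$. Let $G_{S\to\partial}$ denote $G$ with the vertices of $S$ moved to the boundary, and put
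\[
z(G)=\min\{|S| : S\subseteq V^\circ \text{ is finite and } G_{S\to\partial}\text{ is layerable}\}\in\{0,1,\dots,\infty\}.
\]

A {\bf boundary wedge-sum} glues two $\partial$-graphs at one boundary vertex. The finite {\bf completely reducible} $\partial$-graphs are those built from $\varnothing$ by simple layerable extensions, disjoint unions, and boundary wedge-sums. We define a {\bf reducible extension} like a layerable extension, except that a step may also take the disjoint union or boundary wedge-sum with a finite completely reducible $\partial$-graph.

We use the following results of \cite{JLDSL}.

\begin{proposition}\label{prop:known}
Let $(G,L)$ be an $R^\times$-network.
\begin{enumerate}
\item Suppose that $G$ is a layerable extension of $H$, or that $L$ is normalized and $G$ is a reducible extension of $H$. Then $\Upsilon(G,L)$ is the direct sum of $\Upsilon(H,L)$ and a free module. If $G$ is finite and layerable, then $\Upsilon(G,L)$ is free of rank $|\partial V|$.
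\item Suppose that $G$ is finite and $F$ is infinite. Then $G$ is completely reducible if and only if every normalized $F^\times$-network on $G$ has a Laplacian that is injective on $FV^\circ$.
\end{enumerate}
\end{proposition}

For layerable extensions, (1) is \cite[Propositions 5.11 and 5.35]{JLDSL}. The two further steps in a reducible extension add free summands \cite[Lemma 7.5 and Proposition 7.8]{JLDSL}, and $\Upsilon$ commutes with increasing unions \cite[Lemma 5.34]{JLDSL}. Part (2) is \cite[Lemma 7.10]{JLDSL}.

\subsection{Forts}

Forts are the standard obstructions to zero forcing \cite{BFH}. We need relative and normalized versions. For $A\subseteq V^\circ$, let $G_A$ be the sub-$\partial$-graph with interior $A$ formed by $A$, its neighbors, and the edges meeting $A$.

\begin{definition}
Let $A\subseteq V^\circ$ and $K\subseteq V$ be finite. We call $A$ a {\bf $K$-fort} if no vertex outside $A\cup K$ is joined to $A$ by exactly one edge. We call $A$ a {\bf normalized $K$-fort} if every edge with exactly one end in $A$ lies on a cycle of $G_A/K$. We allow $A=\varnothing$, and we omit $K$ from the name when $K=\varnothing$.
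\end{definition}

In both senses, the union of two $K$-forts is a $K$-fort, and a $K$-fort is a $K'$-fort whenever $K\subseteq K'$. The next lemma adapts the constructions in \cite[Lemmas 5.15 and 7.10]{JLDSL}.

\begin{lemma}\label{lem:realize}
Let $F$ be infinite.
\begin{enumerate}
\item If $u\colon V\to F$ has a $K$-fort as its support, then some $F^\times$-network satisfies $Lu=0$ outside $K$.
\item Each normalized $K$-fort is the support of a function $u$ such that some normalized $F^\times$-network satisfies $Lu=0$ outside $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the fort. For (1), if $x\notin A\cup K$, then $Lu(x)=-\sum w(e)u(y)$, summed over the edges $e=xy$ with $y\in A$. There are no terms or at least two, so we can choose nonzero weights that make the sum vanish. Different vertices $x$ involve different edges. Give all other edges weight $1$, and choose $d$ on $A$ so that $Lu$ vanishes there.

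For (2), let $B$ be the set of bridges of $G_A/K$. These edges have both ends in $A$. Let $u$ vanish outside $A$ and take distinct nonzero constant values on the components of $(A,B)$. Then $\nabla u$ is nonzero on every edge of $G_A$ outside $B$. Indeed, an edge on which it vanished would close a cycle with a path in $B$, giving a closed trail through a bridge of $G_A/K$. Since $F$ is infinite, $G_A/K$ has a flow $\phi$ that vanishes exactly on $B$. Put $w=\phi/\nabla u$ where $\nabla u\ne0$, and $w=1$ elsewhere. Then $Lu$ is the divergence of $\phi$, which vanishes outside $K$.
\end{proof}

Suppose that there is a largest $K$-fort $A$, in either sense. Let $H(K)$ be the finite sub-$\partial$-graph with interior $A$ that consists of $G_A$, the vertices of $K$, and the edges with both ends in $K$.

\begin{lemma}\label{lem:strip}
If there is a largest $K$-fort, then every finite sub-$\partial$-graph $G'\supseteq H(K)$ is a layerable extension of $H(K)$. The same holds for normalized $K$-forts and reducible extensions, provided that $K$ contains every normalized fort.

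In particular, a finite $\partial$-graph with no nonempty fort is layerable.
\end{lemma}

\begin{proof}
Write $H=H(K)$, $A=V^\circ(H)$, and $A'=V^\circ(G')$. We use induction on the number of vertices and edges of $G'$. We may assume that every isolated boundary vertex of $G'$, and every edge between two of its boundary vertices, belongs to $H$, since otherwise we can delete it. If $A'=A$, it follows that $G'=H$. So suppose that $A'$ is larger than $A$, and hence is not a $K$-fort.

In the first case, some $x\notin A'\cup K$ is joined to $A'$ by exactly one edge $e=xy$. Since $A$ is a $K$-fort, $y\notin A$, and therefore $x\notin V(H)$. Thus $e$ is the only edge of $G'$ at $x$. It is a boundary spike, and removing it leaves a smaller sub-$\partial$-graph containing $H$.

In the normalized case, some edge $e=xy$ with $x\notin A'$ and $y\in A'$ is a bridge of $G_{A'}/K$. Again $y\notin A$, so $e$ is not in $G_A$. One side of the bridge is a vertex set $N$ disjoint from $K$. If $N$ met $G_A$, it would contain a component of $G_A$. The interior of that component would be a nonempty normalized fort disjoint from $K$, which is excluded. So $N$ is disjoint from $V(H)$, and $e$ is the only edge of $G'$ leaving $N$.

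Let $J$ be the sub-$\partial$-graph of $G'$ induced on $N\cup\{x\}$. Its interior is disjoint from $K$, so it has no nonempty normalized fort. For a normalized network on $J$, the support of any $u\in FV^\circ(J)$ with $Lu=0$ is a normalized fort, because $w\nabla u$ is a flow. Hence $J$ is completely reducible, by Proposition \ref{prop:known}(2) over an infinite field. Now $G'$ is the boundary wedge-sum at $x$ of $J$ and a sub-$\partial$-graph $G''\supseteq H$. If $x\notin N$, then $G''$ is smaller than $G'$. If $x\in N$, then $e$ is a boundary spike of $G''$, which we remove. In either case induction applies.
\end{proof}

\subsection{Forcing on Edges}

\begin{definition}\label{def:b}
Let $G$ be finite and grounded. Color a set $T$ of edges blue and the others white, and apply two rules repeatedly.
\begin{itemize}
\item {\bf Cycle rule:} a white edge turns blue if, in $G/\partial V$, it is a loop or its ends are joined by a blue path.
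\item {\bf Bridge rule:} a white edge turns blue if it is a bridge of the white subgraph of $G$.
\end{itemize}
The {\bf edge-forcing number} $b(G)$ is the least size of a set $T$ from which all edges turn blue.

For infinite grounded $G$, let $b(G)$ be the least value of $b(H)$ over the finite sub-$\partial$-graphs $H$ of which $G$ is a reducible extension, or $\infty$ if there are none.
\end{definition}

The rules are Kirchhoff's two laws, with blue marking the edges known to carry no current. Finite sub-$\partial$-graphs of a grounded $\partial$-graph are grounded, so the last definition makes sense.

\section{A Balanced Weight on Chains}\label{sec:weight}

\subsection{The Weight}

In this section $E$ is any nonempty finite set. We are given a family of {\bf closed} subsets that is stable under intersection and contains $\varnothing$ and $E$. Let $\cl(S)$ be the smallest closed set containing $S$, and put
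\[
r(S)=\min\{|T| : S\subseteq\cl(T)\},\qquad m=r(E).
\]
Only $\varnothing$ has rank $r=0$. We have $r(S)\le r(S\cup a)\le r(S)+1$ for all $a\in E$, and $r(S\cup a)=r(S)$ if $a\in\cl(S)$. The function $r$ need not be submodular. For $P\subseteq Q\subseteq E$, define
\[
\chi(P,Q)=\sum_{\substack{P\subseteq S\subseteq Q\\ r(S)=r(P)}}(-1)^{|S\setminus P|}.
\]

\begin{lemma}\label{lem:identity}
For every $a\in Q\setminus P$,
\[
\sum_{\substack{P\cup a\subseteq N\subseteq Q\\ r(N)=r(P)+1}}\chi(P,N)\,\chi(N,Q)=\chi(P,Q).
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the family of sets $S$ with $P\subseteq S\subseteq Q\setminus a$ and $r(S)=r(P)<r(S\cup a)$. Whenever $P\cup a\subseteq N\subseteq Q$, cancelling the terms $S$ and $S\cup a$ gives
\begin{equation}\label{eq:cancel}
\chi(P,N)=\sum_{S\in\mathcal P,\ S\subseteq N}(-1)^{|S\setminus P|}.
\end{equation}
Hence the left side of the asserted identity equals
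\[
\sum_{S\in\mathcal P}(-1)^{|S\setminus P|}\sum_{\substack{S\cup a\subseteq N\subseteq N'\subseteq Q\\ r(N')=r(P)+1}}(-1)^{|N'\setminus N|},
\]
where the condition on $r(N)$ has become automatic. For fixed $N'$, the sum over $N$ vanishes unless $N'=S\cup a$. So the inner sum is $1$, and \eqref{eq:cancel} with $N=Q$ finishes the proof.
\end{proof}

A {\bf chain} of length $j$ is a sequence $\sigma=(S_1\subsetneq\dots\subsetneq S_j)$ of nonempty proper subsets of $E$. Put $S_0=\varnothing$ and $S_{j+1}=E$, and define
\[
\omega(\sigma)=\begin{cases}\prod_{i=0}^{j}\chi(S_i,S_{i+1})&\text{if } r(S_i)=i \text{ for } 1\le i\le j,\\ 0&\text{otherwise.}\end{cases}
\]
The empty chain has weight $\chi(\varnothing,E)=1$.

\begin{lemma}\label{lem:support}
If some member of $\sigma$ is not closed, then $\omega(\sigma)=0$.
\end{lemma}

\begin{proof}
Suppose that $a\in\cl(S_i)\setminus S_i$, and choose $l\ge i$ with $a\in S_{l+1}\setminus S_l$. Then $r(S\cup a)=r(S)$ for all $S\supseteq S_l$, so $\chi(S_l,S_{l+1})=0$ by \eqref{eq:cancel}.
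\end{proof}

\begin{example}
Let the closed subsets of $\{1,2,3\}$ be $\varnothing$, $\{2\}$, $\{1,2\}$, $\{2,3\}$, and $\{1,2,3\}$. Then $m=2$. The chains $(\{1,2\})$ and $(\{2,3\})$ have weight $1$, and $(\{2\})$ has weight $-1$.
\end{example}

\subsection{The Permutohedral Variety}

Let $F$ be algebraically closed. The {\bf permutohedral variety} $\Pi$ is the smooth projective toric variety, with torus $(F^\times)^E/F^\times$, whose cones are spanned by the indicator vectors of the members of a chain. It has a divisor $D_S$ for each nonempty proper subset $S$. Distinct divisors $D_{S_1},\dots,D_{S_j}$ meet if and only if the $S_i$ form a chain $\sigma$, and then they meet transversally in an orbit closure $D_\sigma$.

Let $\M$ be the pullback of $\mathcal O(1)$ under the natural map $\Pi\to\mathbb P(F^E)$, and put $h=c_1(\M)$. The homogeneous coordinates give sections $\tau_a$ of $\M$ with no common zero, and the divisor of $\tau_a$ is $\sum_{S\ni a}D_S$.

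By \cite[Proposition 2.1]{FS}, the Chow group $\CH^k(\Pi)$ is generated by the classes $[D_\sigma]$ with $\sigma$ of length $k$, subject to the following relations. For each chain $\rho$ of length $k-1$, and each pair of consecutive members $P\subsetneq Q$ of $\rho\cup\{\varnothing,E\}$, the sum
\begin{equation}\label{eq:relation}
\sum_{P\cup a\subseteq S\subsetneq Q}[D_{\rho\cup\{S\}}]
\end{equation}
is independent of $a\in Q\setminus P$.

Let $I\subseteq\CH(\Pi)$ be the ideal generated by the $[D_S]$ with $S$ not closed. The Chow groups of each toric variety $D_S$ are generated by orbit closures. So $I$ is spanned by the $[D_\sigma]$ for which $\sigma$ has a member that is not closed, and it contains every class supported on such a $D_S$.

\begin{proposition}\label{prop:chow}
We have $h^{m-1}\notin I$.
\end{proposition}

\begin{proof}
We first show that $[D_\sigma]\mapsto\omega(\sigma)$ defines a homomorphism $\Omega\colon\CH^{m-1}(\Pi)\to\Z$. Consider \eqref{eq:relation} with $k=m-1$. If all the chains $\rho\cup\{S\}$ with $P\subsetneq S\subsetneq Q$ have weight zero, there is nothing to check. Otherwise the members of $\rho\cup\{\varnothing,E\}$ have ranks $0,1,\dots,m$, with only the value $r(P)+1$ omitted. By Lemma \ref{lem:identity}, the total weight of \eqref{eq:relation} is then the product of $\chi$ over the consecutive pairs of $\rho\cup\{\varnothing,E\}$. This does not depend on $a$.

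By Lemma \ref{lem:support}, $\Omega$ vanishes on $I\cap\CH^{m-1}(\Pi)$. We claim that
\[
\Omega\bigl(h^{m-1-j}[D_\sigma]\bigr)=\omega(\sigma)
\]
for every chain $\sigma$ of length $j\le m-1$. This is the definition when $j=m-1$. For smaller $j$, choose $a\notin S_j$. Intersecting with the divisor of $\tau_a$ gives
\[
h\,[D_\sigma]=\sum_{S_j\cup a\subseteq S\subsetneq E}[D_{\sigma\cup\{S\}}].
\]
If $r(S_i)\ne i$ for some $i\le j$, then $\sigma$ and all the chains on the right have weight zero. Otherwise the weights on the right add up to $\omega(\sigma)$, by Lemma \ref{lem:identity} for the pair $(S_j,E)$; the term $N=E$ does not occur because $r(E)>j+1$. The claim follows by descending induction on $j$. For the empty chain it gives $\Omega(h^{m-1})=1$.
\end{proof}

\section{Test Families}

Throughout this section $F$ is algebraically closed.

\subsection{Tautological Bundles}

Let $E$ be finite and let $W\subseteq F^E$ be a subspace. A set $S\subseteq E$ is {\bf $W$-closed} if, for each $a\notin S$, some vector of $W$ vanishes on $S$ but not at $a$. These sets are the flats of the matroid of $W$. The bundle in the next lemma is the tautological subbundle of \cite{BEST}.

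\begin{lemma}\label{lem:bundle}
There is a subbundle $\mathcal E_W$ of the trivial bundle $\Pi\times F^E$ whose fiber over each point $\tau$ of the torus is $\tau^{-1}W$. If $\varnothing$ and a nonempty proper set $S$ are both $W$-closed, then no coordinate function vanishes identically on $\mathcal E_W|_{D_S}$.
\end{lemma}

\begin{proof}
Each ordering $E=\{1,\dots,n\}$ gives an affine chart of $\Pi$ with coordinates $y_l=\tau_l/\tau_{l+1}$, in which $D_{\{1,\dots,l\}}$ is given by $y_l=0$. These charts cover $\Pi$. Take the reduced echelon basis $(v^p)$ of $W$, indexed by its pivots $p$. The vector $\tau_p\tau^{-1}v^p$ has $a$th coordinate
\[
v^p_a\,y_p\cdots y_{a-1}\qquad(a\ge p),
\]
and its earlier coordinates vanish. These vectors are regular on the chart, and their pivot coordinates form an identity matrix. So they span a subbundle. The subbundles for different charts agree on the dense torus, and therefore glue.

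For the second claim, order $E$ so that $S=\{1,\dots,i\}$. Consider the point where $y_i=0$ and the other $y_l$ equal $1$. There our basis consists of the $v^p$ with $p\le i$, truncated to $S$, and the $v^p$ with $p>i$. If $a\in S$, then $v_a^p\ne0$ for some $p\le a$, because $\varnothing$ is $W$-closed. If $a\notin S$, then $v^p_a\neq0$ for some $p>i$, because these $v^p$ span the vectors of $W$ that vanish on $S$.
\end{proof}

Given two subspaces $W,C\subseteq F^E$, call a set {\bf closed} if it is both $W$-closed and $C$-closed. Closed sets are stable under intersection. Let $m(W,C)$ be the least size of a set whose closure is $E$.

\begin{theorem}\label{thm:family}
Suppose that $m=m(W,C)\ge1$. There exist a smooth irreducible variety $X$, a line bundle $\M$ on $X$, units $w_a\in\mathcal O(X)^\times$ for $a\in E$, and a nowhere vanishing section $v$ of $W\otimes\M$, such that $(w_av_a)_{a\in E}$ is a section of $C\otimes\M$ and
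\[
c_1(\M)^{m-1}\ne0\quad\text{in }\CH(X).
\]
\end{theorem}

\begin{proof}
Let $E_0=\cl(\varnothing)$. Replace $W$ and $C$ by their subspaces of vectors vanishing on $E_0$, replace $E$ by $E\setminus E_0$, and put $w_a=1$ on $E_0$. This removes $E_0$ from each closed set and does not change $m$. So we may assume that $\varnothing$ is closed, and \S\ref{sec:weight} applies.

Let $\pi\colon Y\to\Pi$ be the total space of $\mathcal E_W\oplus\mathcal E_C$. Let $\xi_a$ and $\eta_a$ be the coordinate functions on the two summands. None of them is identically zero. Let $X\subseteq Y$ be the open set where they are all nonzero, pull $\M$ back to $X$, and put
\[
w_a=\eta_a/\xi_a,\qquad v_a=\tau_a\xi_a.
\]
The section $v$ vanishes nowhere, since the $\tau_a$ have no common zero. Over the torus we have $v=\tau\xi\in W$ and $wv=\tau\eta\in C$. By density, these conditions hold on all of $X$.

The map $\pi^*\colon\CH(\Pi)\to\CH(Y)$ is an isomorphism \cite[Theorem 3.3]{Fulton}. By Proposition \ref{prop:chow}, it remains to show that the kernel of $\CH(Y)\to\CH(X)$ lies in $\pi^*I$. This kernel is generated by the classes supported on the irreducible components of $Y\setminus X$ \cite[Proposition 1.8]{Fulton}.

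Let $W_a$ be the hyperplane of vectors in $W$ that vanish at $a$, and let $Y_a\subseteq Y$ be the total space of $\mathcal E_{W_a}\oplus\mathcal E_C$. Over the torus, $\xi_a$ is a nonzero linear form on each fiber, and it cuts out $Y_a$. Every other component of its divisor lies over the complement of the torus, and so has the form $\pi^{-1}(D_S)$. Lemma \ref{lem:bundle} gives
\begin{equation}\label{eq:divisor}
\operatorname{div}(\xi_a)=Y_a+\sum_{S\text{ not closed}}n_{a,S}\,\pi^{-1}(D_S)
\end{equation}
for some integers $n_{a,S}\ge0$.

A class on $\pi^{-1}(D_S)$ is pulled back from $D_S$, so for $S$ not closed its image lies in $\pi^*I$. Since $Y_a$ is itself a vector bundle over $\Pi$, every class on $Y_a$ is pulled back from some $\gamma\in\CH(\Pi)$. Its image in $\CH(Y)$ is $[Y_a]\cdot\pi^*\gamma$. This lies in $\pi^*I$, because $[Y_a]\in\pi^*I$ by \eqref{eq:divisor}. The same argument treats the components of $\operatorname{div}(\eta_a)$.
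\end{proof}

\subsection{Families of Networks}

\begin{definition}
A {\bf test family of order $m\ge1$} on a finite $\partial$-graph $G$ consists of
\begin{itemize}
\item a smooth irreducible variety $X$ and a line bundle $\M$ with $c_1(\M)^{m-1}\ne0$;
\item an $\mathcal O(X)^\times$-network $(G,L)$;
\item a nowhere vanishing section $u$ of $\M^{V^\circ}$ whose extension by zero satisfies $Lu=0$ on all of $V$.
\end{itemize}
\end{definition}

A test family of order $m$ is also one of each smaller positive order.

\begin{proposition}\label{prop:test}
Let $G$ be a finite $\partial$-graph.
\begin{enumerate}
\item If $G$ is grounded and $b(G)\ge1$, then $G$ has a normalized test family of order $b(G)$.
\item If $z(G)\ge1$, then $G$ has a test family of order $z(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W=\{\nabla u: u\in FV^\circ\}$, and let $C$ be the space of flows. A set of blue edges is $W$-closed exactly when the cycle rule does not apply, and $C$-closed exactly when the bridge rule does not apply. Thus $m(W,C)=b(G)$. Apply Theorem \ref{thm:family}. Since $G$ is grounded, $\nabla\colon FV^\circ\to W$ is an isomorphism, so $v=\nabla u$ for a nowhere vanishing section $u$. The statement that $w\nabla u$ is a flow says that $Lu=0$.

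(2) Form $\widehat G$ by adding a boundary vertex $o$ and joining it to each interior vertex by two parallel edges. This $\partial$-graph is grounded. A normalized network on $\widehat G$ defines a network on $G$, where $d(x)$ is the sum of the weights of the new edges at $x$. On functions supported in $V^\circ$, the two Laplacians agree at all vertices of $G$. So by (1) it suffices to prove that $b(\widehat G)\ge z(G)$.

Let $T$ be a set of $b(\widehat G)$ edges that forces all of $\widehat G$, and put
\[
U=\{u\in FV^\circ:\nabla u|_T=0\},\qquad n=\dim U\ge|V^\circ|-|T|.
\]
We claim that no nonzero $u\in U$ has a fort of $G$ as its support. Otherwise Lemma \ref{lem:realize}(1) gives a network on $G$ with $Lu=0$. Writing each $d(x)$ as a sum of two units gives weights on $\widehat G$ for which $w\nabla u$ has divergence zero at each vertex of $G$, and therefore also at $o$. The vectors $\nabla u\in W$ and $w\nabla u\in C$ have the same zero set. This is a proper closed set containing $T$, a contradiction.

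Put $U_1=U$. If $U_i\ne0$, let $A_i$ be the union of the supports of its elements. As $F$ is infinite, $A_i$ is the support of a single element, so it is not a fort. Choose $x_i\notin A_i$ joined to $A_i$ by exactly one edge $x_iy_i$ of $G$, and let $U_{i+1}=\{u\in U_i:u(y_i)=0\}$. This produces distinct vertices $y_1,\dots,y_n$.

A nonempty subset of $\{y_1,\dots,y_n\}$ with least index $i$ is contained in $A_i$, so it is joined to $x_i$ by exactly one edge. Hence, for $S=V^\circ\setminus\{y_1,\dots,y_n\}$, the $\partial$-graph $G_{S\to\partial}$ has no nonempty fort. It is layerable by Lemma \ref{lem:strip}, and $z(G)\le|S|\le|T|$.
\end{proof}

\section{Generators and Relations}

\subsection{Lower Bounds}

The next two statements allow $G$ to be infinite.

\begin{lemma}\label{lem:split}
Suppose that $L\colon RV^\circ\to RV$ is injective and $\rel\Upsilon(G,L)\le s$. Then there are $R$-linear maps $\psi\colon RV\to RV^\circ$, $\theta\colon RV^\circ\to R^s$, and $\iota\colon R^s\to RV^\circ$ such that
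\begin{equation}\label{eq:split}
\id=\psi L+\iota\theta\quad\text{on }RV^\circ.
\end{equation}
\end{lemma}

\begin{proof}
Choose an exact sequence $R^s\xrightarrow{\rho}Q\to\Upsilon\to0$ with $Q$ projective. Lift the identity of $\Upsilon$ to maps $\alpha\colon RV\to Q$ and $\alpha'\colon Q\to RV$. The images of $\id-\alpha'\alpha$ and $\alpha'\rho$ lie in the image of $L$, and the image of $\alpha L$ lies in the image of $\rho$. So we can write
\[
\id-\alpha'\alpha=L\psi,\qquad\alpha'\rho=L\iota,\qquad\alpha L=\rho\theta.
\]
Then $L=L\psi L+\alpha'\alpha L=L(\psi L+\iota\theta)$, and we cancel $L$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $F$ be any field, and let $H$ be a finite sub-$\partial$-graph of $G$. Then $\rel\Upsilon(G,L^*)\ge z(H)$. If $G$ is finite, then also $\gen\Upsilon(G,L^*)\ge|\partial V|+z(G)$. For grounded $G$, the same inequalities hold with $\tL$ and $b$ in place of $L^*$ and $z$.
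\end{proposition}

\begin{proof}
By base change we may assume that $F$ is algebraically closed. Let $R$ be the ring of the generic network $L$ under consideration, and let $m$ be $z(H)$ or $b(H)$ accordingly. If $m\ge1$, take the test family of order $m$ on $H$ from Proposition \ref{prop:test}. Extend its network to $G$ by $w=1$ and $d=0$, and extend $u$ by zero. The new edges do not meet the interior of $H$, so the Laplacian of $u$ still vanishes everywhere. This network is the base change of $L$ along a homomorphism $R\to\mathcal O(X)$.

Suppose that $\rel\Upsilon(G,L)=s<\infty$. The base change of \eqref{eq:split} gives $u=\iota\theta u$. So $\theta u$ is a nowhere vanishing section of $\M^{\oplus s}$. The top Chern class of a bundle with such a section is zero \cite[Example 3.3.2]{Fulton}. Hence $c_1(\M)^s=0$, and $s\ge m$.

Now let $G=H$, and suppose that $\Upsilon(G,L)$ has $g$ generators. Then $L$ extends to a surjection $RV^\circ\oplus R^g\to RV$. Its kernel $Q$ is stably free of rank $q=g-|\partial V|\ge0$, which settles the case $m=0$. If $m\ge1$, then $Q$ pulls back to a vector bundle $\mathcal Q$ on $X$ with trivial Chern classes, and $(u,0)$ is a nowhere vanishing section of $\mathcal Q\otimes\M$. Therefore
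\[
0=c_q(\mathcal Q\otimes\M)=c_1(\M)^q,
\]
and $q\ge m$.
\end{proof}

\subsection{Generalized Laplacians}

\begin{theorem}\label{thm:main}
Let $G$ be a finite $\partial$-graph, let $F$ be any field, and let $s\ge0$ be an integer. The following are equivalent:
\begin{enumerate}
\item $G_{S\to\partial}$ is layerable for some $S\subseteq V^\circ$ with $|S|\le s$.
\item For every ring $R$ and every $R^\times$-network $(G,L)$, the module $\Upsilon(G,L)$ has a presentation with at most $|\partial V|+s$ generators and at most $s$ relations.
\item $\gen\Upsilon(G,L^*)\le|\partial V|+s$.
\item $\rel\Upsilon(G,L^*)\le s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Proposition \ref{prop:known}, $\Upsilon(G_{S\to\partial},L)$ is free of rank $|\partial V|+|S|$. The module $\Upsilon(G,L)$ is its quotient by the elements $Lx$ with $x\in S$, which proves (2). Clearly (2) implies (3) and (4). Each of these implies (1) by Proposition \ref{prop:lower}.
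\end{proof}

Since finitely presented flat modules are projective, condition (4) with $s=0$ is the flatness condition of \cite[Theorem 5.16]{JLDSL}.

\begin{corollary}\label{cor:Z}
Let $G$ be a finite simple graph. Let $A$ be the symmetric matrix with independent indeterminates $a_x$ on the diagonal, $a_e$ in the positions of the edges, and zeros elsewhere. For every field $F$, the least number of generators of $\operatorname{coker}A$ over $F[a_x,a_e^{\pm1}]$ is $Z(G)$.
\end{corollary}

\begin{proof}
Take $\partial V=\varnothing$. The matrices $A$ and $L^*$ differ by an invertible change of variables, and $z(G)=Z(G)$.
\end{proof}

\begin{example}\label{ex:sun}
Attach a leaf to each vertex of a $5$-cycle. This graph has $Z(G)=3$ and maximum nullity $2$ \cite[Example 4.1]{AIM}. The bound on the nullity holds over every field, as follows. A leaf with nonzero diagonal entry can be eliminated, changing only its neighbor's diagonal entry. A leaf with zero diagonal entry can be eliminated together with its neighbor. What remains is a matrix whose graph is a cycle or a union of at most two paths, so its nullity is at most $2$.

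Thus $\Upsilon(G,L)$ is generated by two elements for every network over a local ring or a principal ideal domain. Nevertheless $\Upsilon(G,L^*)$ needs three generators.
\end{example}

\subsection{Normalized Networks}

\begin{theorem}\label{thm:normalized}
Let $G$ be a finite grounded $\partial$-graph, let $F$ be any field, and let $s\ge0$ be an integer. The following are equivalent:
\begin{enumerate}
\item $b(G)\le s$.
\item For every ring $R$ and every normalized $R^\times$-network $(G,L)$, the module $\Upsilon(G,L)$ has a presentation with at most $|\partial V|+s$ generators and at most $s$ relations.
\item $\gen\Upsilon(G,\tL)\le|\partial V|+s$.
\item $\rel\Upsilon(G,\tL)\le s$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lower}, only (1)$\Rightarrow$(2) needs proof. Start the forcing process from a set $T$ of size $b(G)$, and use the bridge rule only when the cycle rule does not apply. Let $e_1,\dots,e_p$ be the edges colored by the bridge rule, in order.

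By minimality, $T$ contains no cycle of $G/\partial V$. Each $e_i$ joins two blue components of $G/\partial V$, while the cycle rule leaves these components unchanged. So $T\cup\{e_1,\dots,e_p\}$ is a spanning tree of $G/\partial V$, and $p=|V^\circ|-b(G)$. For each tree edge $e$, let $f_e\in\Z V^\circ$ be the function whose gradient is $1$ on $e$ and $0$ on the other tree edges. These functions form a basis of $\Z V^\circ$.

Just before $e_i$ is colored, it is the only white edge leaving some vertex set $N_i$. Define $\lambda_i\colon RV\to R$ by summing the coordinates in $N_i$. Then
\[
\lambda_i(Lf)=\sum_{e\text{ leaving }N_i}\pm w(e)\nabla f(e).
\]
For $j\ge i$, the gradient of $f_{e_j}$ vanishes on $T\cup\{e_1,\dots,e_{i-1}\}$, and hence on all edges that are blue at this time. So $\lambda_i(Lf_{e_j})$ equals $0$ for $j>i$ and $\pm w(e_i)$ for $j=i$.

Consequently $\lambda=(\lambda_1,\dots,\lambda_p)$ maps the span of the $Lf_{e_j}$ isomorphically onto $R^p$, and the quotient of $RV$ by this span is isomorphic to $\ker\lambda$. The map $\lambda$ is defined over $\Z$, and it is surjective there, as we see by taking $R=\Z$ and $w=1$. Hence $\ker\lambda$ is free of rank $|V|-p=|\partial V|+b(G)$. The remaining relations of $\Upsilon(G,L)$ are the $b(G)$ elements $Lf_e$ with $e\in T$.
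\end{proof}

\begin{remark}
Comparison with \cite[Theorem 7.13]{JLDSL} shows that $b(G)=0$ if and only if $G$ is completely reducible. Also $b(G)\le z(G)$, since $\tL$ is a specialization of $L^*$.

For a finite connected simple graph, declare one vertex to be the boundary. The choice does not affect $b(G)$, and the standard Laplacian gives $\Upsilon\cong\Z\oplus\Crit(G)$ \cite[\S2.6]{JLDSL}. So $\Crit(G)$ has at most $b(G)$ invariant factors. Choosing the vertex in a minimum zero forcing set shows that $b(G)\le Z(G)-1$, which is the bound of \cite[Corollary 5.26]{JLDSL}.
\end{remark}

\section{Infinite $\partial$-Graphs}

\subsection{Relations}

In an infinite graph, the $K$-forts for a fixed $K$ can be arbitrarily large. The following proof shows that a presentation with finitely many relations rules this out. That step is a concrete form of the Mittag-Leffler condition of \cite{RG}.

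\begin{theorem}\label{thm:infinite}
For every $\partial$-graph $G$ and every field $F$,
\[
\rel\Upsilon(G,L^*)=z(G),\qquad\text{and}\qquad\rel\Upsilon(G,\tL)=b(G)\ \text{ if $G$ is grounded}.
\]
Over any ring $R$, the module $\Upsilon(G,L)$ has a free presentation with at most $z(G)$ relations for every $R^\times$-network, and with at most $b(G)$ relations if $G$ is grounded and the network is normalized.

In particular, $G$ is layerable if and only if $\Upsilon(G,L)$ is always free, if and only if $\Upsilon(G,L^*)$ is projective. Likewise, a grounded $G$ is a reducible extension of $\varnothing$ if and only if $\Upsilon(G,L)$ is free for all normalized networks.
\end{theorem}

\begin{proof}
We may assume that $G$ is infinite. The upper bound $z(G)$ follows as in Theorem \ref{thm:main}. The upper bound $b(G)$ follows from Proposition \ref{prop:known}(1) and Theorem \ref{thm:normalized}.

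We prove the two lower bounds together, reading ``normalized $K$-fort'' for ``$K$-fort'' in the second case. We may assume that $F$ is infinite and that the generic module has $\rel=s<\infty$. Take the maps of Lemma \ref{lem:split}.

Given a finite set $K$, let $K'\subseteq V^\circ$ be a finite set that supports all elements of $\psi(RK)$ and $\iota(R^s)$. By Lemma \ref{lem:realize}, each $K$-fort is the support of a function $u$ whose Laplacian is supported in $K$, for some specialization of the generic network. The specialization of \eqref{eq:split} shows that $u$ is supported in $K'$. So all $K$-forts lie in $K'$, and their union is the largest $K$-fort.

Let $K_0$ be the largest fort, and choose finite sets $K_0\subseteq K_1\subseteq\cdots$ with union $V$. The sub-$\partial$-graphs $H(K_j)$ increase and contain every vertex and edge. Each interior vertex $y$ is eventually interior in $H(K_j)$, because $\{y\}$ is a $K$-fort once $K$ contains $y$ and its neighbors. Thus their union is $G$. By Lemma \ref{lem:strip}, $G$ is a layerable extension of $H=H(K_0)$ in the first case, and a reducible extension of $H$ in the second.

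In the second case, Proposition \ref{prop:lower} gives $b(G)\le b(H)\le s$. In the first case, it gives a set $S\subseteq V^\circ(H)$ with $|S|\le s$ such that $H_{S\to\partial}$ is layerable. The steps that build $G$ from $H$ also build $G_{S\to\partial}$ from $H_{S\to\partial}$. Hence $z(G)\le s$.
\end{proof}

The last part of \cite[Question 6]{JLDSL} asks whether flatness for all unit weights implies freeness. It does not, even for normalized networks over $\Z$.

\begin{example}\label{ex:flat}
For $i\ge0$, take boundary vertices $x_i,x_i'$ and an interior vertex $y_i$. Join $y_i$ to each of $x_i,x_i'$ by one edge, and to each of $x_{i+1},x_{i+1}'$ by two edges. A nonempty set of interior vertices with least index $i$ is joined to $x_i$ by exactly one edge. So there is no nonempty fort, and every finite sub-$\partial$-graph is layerable. For every $R^\times$-network, $\Upsilon$ is therefore a direct limit of free modules, and so it is flat.

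Now take $R=\Z$ and $d=0$. Give weight $1$ to the edges at each $x_i$, and weight $-1$ to the edges at each $x_i'$. With $\delta_i=x_i-x_i'$, we have $Ly_i=-\delta_i-2\delta_{i+1}$. The $\delta_i$ then generate a direct summand of $\Upsilon$ isomorphic to $\Z[1/2]$, so $\Upsilon$ is not free.
\end{example}

\subsection{Generators}

The zero forcing number of an infinite graph can be finite; see \cite{KKL} for periodic examples. We put $Z(G)=\infty$ if there is no finite zero forcing set.

\begin{corollary}
Let $G$ be a countable locally finite simple graph without boundary. Over every field, $\gen\Upsilon(G,L^*)=Z(G)$.
\end{corollary}

\begin{proof}
When $y$ forces $x$, the relation $L^*y=0$ expresses $x$ in terms of vertices that are already blue. So every zero forcing set generates $\Upsilon$.

Conversely, we may assume that $F$ is infinite. Suppose that $f_1,\dots,f_g$ generate $\Upsilon$, and let $K$ be a finite set containing their supports. Let $A$ be the set of vertices that $K$ never forces. No vertex outside $A$ has exactly one neighbor in $A$. The proof of Lemma \ref{lem:realize}(1) does not use finiteness, so it gives an $F^\times$-network with $L1_A=0$. Then $1_A$ is a functional on $\Upsilon(G,L)$ that kills the generators. Hence $A=\varnothing$, and $K$ is a zero forcing set.

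Choose a finite set $B$ such that the relations $L^*y$ with $y\in B$ suffice to express each vertex of $K$ in terms of the $f_i$. Choose a finite sequence of forces from $K$ that colors $B$ and its neighbors, and let $B'$ be the set of vertices that perform them. Let $H$ be $G_{B\cup B'}$, with any missing vertices of $K$ added to the boundary. These forces color all of $H$, so $K$ generates $\Upsilon(H,L^*)$, and therefore so do the $f_i$. After specializing the variables that do not belong to $H$, Theorem \ref{thm:main} gives $|\partial V(H)|+z(H)\le g$.

Build a layerable $H_{S\to\partial}$ with $|S|=z(H)$ by simple layerable extensions. Exactly $|\partial V(H)|+z(H)$ vertices are adjoined as isolated vertices; color them blue. When a spike is adjoined at $y$, its tip is the only neighbor of $y$ in $G$ that is not yet present, so $y$ can force it. Thus these at most $g$ vertices force $K$, and hence all of $G$.
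\end{proof}

\section{Open Problems}

Our results identify the best bounds that hold over all rings. Example \ref{ex:sun} shows that smaller classes of rings can satisfy better ones, and we do not determine these.

\begin{question}
For a finite simple graph $G$, what is the least Krull dimension of a Noetherian ring over which some network has $\gen\Upsilon=Z(G)$? By Forster's theorem \cite{Forster}, it is at least $Z(G)-M(G)$, where $M(G)$ is the maximum nullity over all fields. Is this value always attained?
\end{question}

\begin{question}
Fix the signs of the real edge weights, and allow generators to depend continuously on the weights. Is the number of generators of $\Upsilon$ again given by a forcing process?
\end{question}

\end{document}
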